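\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\AAA}{\mathcal A}
\newcommand{\KKK}{\mathcal K}
\newcommand{\VVV}{\mathcal V}
\newcommand{\XXX}{\mathcal X}
\newcommand{\YYY}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\bL}{\bar\Lambda}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Natural Separations for Adversarial Streaming:\\ Similarity Joins and Linear Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

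\begin{document}

\maketitle

\begin{abstract}
A streaming algorithm is {\em adversarially robust} if it stays accurate when the stream is chosen in response to its own answers. Recent work shows that for central estimation problems, such as $F_2$ and distinct elements, robustness is achievable in polylogarithmic space even under deletions. The known exponential gap between oblivious and robust estimation concerns a problem that was designed for the purpose. We show that an exponential gap arises for a standard task, and that it also arises for linear sketches when time is bounded.
\begin{itemize}
\item {\em Similarity joins.} Consider a changing set of at most $n$ red and blue points in Euclidean space of dimension $\polylog(n)$, where every point is close to at most one point of the other color. Estimating the number of close pairs up to $n/\polylog(n)$ takes $\polylog(n)$ bits in the oblivious setting. We prove, unconditionally, that it takes $\tilde\Omega(n)$ bits in the adversarial setting. With $T$ queries and $R$ interruptions the complexity is $\tilde\Theta(\min\{n,\sqrt T,R\})$.
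\item {\em Linear sketches.} Assuming one-way functions, no transformation makes every efficient linear sketch robust in polynomial time with polynomial space overhead.
\end{itemize}
We also obtain an exponential gap for an insertion-only problem that does not depend on the order of the stream. The main tool is a new memory lower bound for detecting a point that lies on a small fraction of the hyperplanes in a stream.
\end{abstract}

\section{Introduction}

A streaming algorithm summarizes a long sequence of updates in a small memory, and uses the summary to estimate statistics of the data~\cite{AMS99}. One of the first uses of such algorithms was to estimate the size of a database join~\cite{AGMS99}. This is the main problem we study.

\begin{definition}[Join size]\label{def:join}
Fix two finite domains $X_1,X_2$ and a relation that specifies which pairs in $X_1\times X_2$ are {\em partners}. A stream inserts and deletes objects, and thereby maintains sets $S_1\subseteq X_1$ and $S_2\subseteq X_2$. The {\em join size} $J$ is the number of pairs of partners in $S_1\times S_2$.

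The stream is {\em $(n,\Delta)$-legal} if it inserts only absent objects and deletes only present ones, and if at all times $|S_1|+|S_2|\le n$ and every present object has at most $\Delta$ present partners. An answer $z$ has {\em error} $|z-J|$.
\end{definition}

In a {\em similarity join}, the objects are red and blue points in Euclidean space, and two points of different colors are partners if their distance is at most a fixed radius $\rho$. Estimating its size is a basic step in data cleaning and query planning (see, e.g.,~\cite{RD18}). When the stream is fixed in advance, which is called the {\em oblivious} setting, the task is easy for every relation: sample a few objects and watch for their partners. We ask what happens when the stream may depend on the answers.

\subsection{The Adversarial Model and the Known Gaps}

In the adversarial model~\cite{BJWY22}, the stream is produced by an adversary that sees the algorithm's answers. Two parameters measure its power. The first is the number $T$ of queries. The second, introduced by Shechner, Sadigurschi, and Stemmer~\cite{SSS23}, is the number $R$ of {\em interruptions}, that is, the number of times the adversary may rewrite the unread part of the stream. Each parameter has its own generic upper bound.

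\begin{theorem}[\cite{HKMMS22,SSS23}, informal]\label{thm:known}
Suppose that a real valued function has an oblivious streaming algorithm with space $s$. Then it has a robust algorithm for $T$ queries with space $\tilde O(\sqrt T\cdot s)$, and a robust algorithm for $R$ interruptions with space $\tilde O(R\cdot s)$.
\end{theorem}

For concrete problems one can often do far better. Small overhead was first achieved for insertion-only streams~\cite{BJWY22,HKMMS22,WZ21}. Recently, Gribelyuk et al.~\cite{GLWYZ26a,GLWYZ26b,GLLMWYZ26} achieved polylogarithmic space under deletions for $F_2$, for distinct elements, and for all moments in between. They also proved a weak equivalence between sketching and robustness for norms. Their $F_2$ algorithm handles the similarity join with $\rho=0$, because the second moment of the combined data is then $|S_1|+|S_2|+2J$.

On the negative side, gaps are known for natural {\em search} problems, such as $\ell_0$-sampling, graph coloring, and finding a missing item~\cite{AGM12,CGS22,Sto23}. There the adversary feeds the returned solution back into the stream. For {\em estimation}, where an answer is just an approximate number, the known exponential gap is due to Kaplan, Mansour, Nissim, and Stemmer~\cite{KMNS21}. Their problem parses the stream, in order, as a list of keys followed by a sequence of encrypted queries, and its definition contains a pseudorandom generator. The lower bound for interruptions in~\cite{SSS23} uses the same problem. This leaves a basic question.

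\begin{quote}
{\em Can robustness be exponentially expensive for a natural statistic of a data set?}
\end{quote}

\subsection{Our Results}

We answer this question affirmatively. All of our lower bounds come from one attack, which is efficient and does not depend on the algorithm being attacked.

\subsubsection{Join Size Estimation}

\begin{theorem}[informal version of Theorem~\ref{thm:euclid}]\label{thm:introEuclid}
Consider the similarity join in dimension $O(\log^4 n)$, on $(n,1)$-legal streams of length $n^3$, with error $\Theta(n/\log^2 n)$. It can be solved in the oblivious setting with $\polylog(n)$ bits. Every adversarially robust algorithm for it uses $\Omega(n/\log^2 n)$ bits. More generally, with $T$ queries and $R$ interruptions, the space required is $\Omega(\min\{n/\log^2 n,\sqrt T,R\})$.
\end{theorem}

Thus a robust algorithm can save at most polylogarithmic factors over storing all of the data, even with unbounded time and free randomness. To the best of our knowledge, this is the first exponential gap for a natural estimation problem. It also shows that both bounds of Theorem~\ref{thm:known} are tight for such a problem, over the whole range of $T$ and $R$.

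We derive Theorem~\ref{thm:introEuclid} from a lower bound for counting incidences between points and hyperplanes over a finite field. For that problem the gap already appears with constant dimension, constant relative error, and a domain of polynomial size. Moreover, it needs neither deletions nor any assumption on the order of the stream.

\begin{theorem}[informal version of Theorems~\ref{thm:incidence} and~\ref{thm:insertion}]
Fix $d>40$ and let $p=\Theta(n^5)$ be a suitable prime. Estimating the number of point--hyperplane incidences in $\F_p^d$ with error $n/200$, on $(n,1)$-legal streams of length $O(n^3)$, takes $O(\log^2 n)$ bits in the oblivious setting and $\Omega(n^{1-40/d})$ bits in the adversarial setting. The same bounds hold for an insertion-only variant in which the correct answers depend only on the multiset of items seen, and the items may arrive in any order.
\end{theorem}

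\paragraph{The idea of the proof.}
The adversary inserts random points and divides them among {\em users}. In each round it marks a random set of users, inserts a random hyperplane through every point of a marked user, and mixes in uniformly random hyperplanes. It then queries and deletes the hyperplanes. Accurate answers are correlated with the marks, so a fingerprinting test eventually accuses a constant fraction of the users. We show that a user is unlikely to be accused unless the algorithm spent memory on that user when the points were inserted.

The difficulty is that the points never change. The algorithm sees up to $\Theta(n^2)$ hyperplanes through each point, and about $d$ of them suffice to determine it. A point is protected only because the algorithm does not know which hyperplanes belong together. Section~\ref{sec:hiding} proves that, with bounded memory, this protection lasts for the entire attack.

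\begin{remark}
The radius in Theorem~\ref{thm:introEuclid} is an exact threshold, and the points have integer coordinates of magnitude $\poly(n)$. We do not prove a lower bound for the variant in which distances near $\rho$ may be misclassified. The degree bound in Definition~\ref{def:join} is what allows sampling to work, as in triangle counting for bounded-degree graph streams~\cite{KP20}.
\end{remark}

\subsubsection{Linear Sketches}

It was shown in~\cite{SSS23} that every {\em linear} sketch can be made robust, with polynomial overhead, if the algorithm occasionally receives a bit of advice about the stream. Given the advice, that construction is computationally efficient. We show that no efficient construction achieves this without advice.

\begin{theorem}[informal version of Theorem~\ref{thm:linear}]
Assume that subexponentially secure one-way functions exist. There is an estimation problem on unrestricted turnstile streams that has a linear sketch with $\polylog(n)$ space and update time, but for which every robust algorithm with $\poly(n)$ update time uses $\Omega(n)$ bits. The dimension of the input is $\tilde O(n)$. With ordinary one-way functions, the same holds with $n^\delta$ in place of the polylogarithmic factors, for any constant $\delta>0$.
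\end{theorem}

Earlier attacks on linear sketches~\cite{HW13,GLWYZ25} apply to algorithms that answer from one fixed sketch, and the algorithms of~\cite{GLWYZ26a,GLWYZ26b} evade them. Our bound applies to every efficient algorithm.

\subsection{Additional Related Works}

Our attack uses the interactive fingerprinting method of Hardt and Ullman~\cite{HU14} and Steinke and Ullman~\cite{SU15}, which builds on Tardos codes~\cite{Tar03}. The correlation calculation in Lemma~\ref{lem:complete} is a form of the fingerprinting lemma of Bun, Steinke, and Ullman~\cite{BSU17}. These works on adaptive data analysis hide the queries by encryption. Kaplan et al.~\cite{KMNS21} brought that plan to streaming, using bounded storage cryptography, and also gave a computational separation for a variant of their problem.

Section~\ref{sec:hiding} belongs to the line of memory-sample lower bounds. Discarding the computation paths that learn too much is an idea of Raz~\cite{Raz17}; see also~\cite{GRT18}. Bounds for noisy parities appear in~\cite{GKLR21,LPN26}. In those works one sample changes the likelihood of the secret by a factor of $1\pm\varepsilon$. In our setting the factor can be polynomially large, and we use a different potential argument. Summing the information that one state holds about the individual past inputs is related to the measure of Braverman, Garg, and Woodruff~\cite{BGW20}. Finally, the sampling algorithm of Section~\ref{sec:oblivious} follows the approach in~\cite{KP20}, and the lifting from incidences to distances is standard (see, e.g.,~\cite{Wil18}).

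\section{Preliminaries}

Logarithms are in base 2. A streaming problem specifies which streams are legal and which answers are correct. An algorithm {\em uses $S$ bits} if it has at most $2^S$ states between updates. It may read the current time and a random string at no cost. Except in Section~\ref{sec:linear}, its running time and the length of this string are unbounded. On illegal streams it may behave arbitrarily, within its space bound.

\begin{definition}
A {\em $(T,R)$-adversary} chooses a legal stream of length at most $m$, in which at most $T$ positions are marked as queries. It sees the answers as they are given. At most $R$ times, it may replace the unread suffix, subject to the same restrictions. An algorithm is {\em $(T,R)$-robust} if, against every such adversary, all of its answers are correct with probability at least $2/3$.
\end{definition}

A lower bound for $(T,R)$-robust algorithms applies both to the plain adversarial model with $T$ queries and to the model of~\cite{SSS23} with $R$ interruptions.

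\subsection{Preliminaries from Information Theory}

We use the chain rule and the data processing inequality for entropy $H$, mutual information $I$, and relative entropy $\KL$. We also use the following standard facts.

\begin{fact}\label{fact:kl}
Let $P$ and $Q$ be distributions on a finite set.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item For every event $E$ we have $P(E)\log(1/Q(E))\le\KL(P\|Q)+1$.
\item If $Q$ is a product distribution, then $\sum_j\KL(P_j\|Q_j)\le\KL(P\|Q)$, where $P_j,Q_j$ are the marginals.
\item If $P$ has density $h$ with respect to $Q$, and $B\ge3$, then $P(h>B^2)\le\KL(P\|Q)/\log B$.
\end{enumerate}
\end{fact}

To see (c), write the relative entropy in nats as $\E_Q[h\ln h-h+1]$. The integrand is nonnegative. Where $h>B^2$, it is at least $h(2\ln B-1)\ge h\ln B$.

\section{A Generic Attack}\label{sec:attack}

Fix an integer $U\ge1$, the number of users, and set
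$$T=40000\,U^2,\qquad \tau=1200\,U=6\sqrt T.$$
The attack interacts with a streaming problem through the following interface.

\begin{definition}
An {\em encoding} consists of a finite key set $\YYY$, a scale $M>0$, and two procedures. The procedure {\rm\texttt{Setup}} maps $2U$ keys to a sequence of updates. The randomized procedure {\rm\texttt{Block}} takes a round number $t$, a permutation $\pi$ of $[2U]$, a set $C\subseteq[U]$, and keys $(k_i)_{i\in C}$. It returns a sequence of updates containing one query. The lengths of both sequences are fixed.
\end{definition}

The intention is that the true answer to this query is $M|C|/U$. The attack is specified in algorithm \texttt{Trace}. We say that user $i$ is {\em accused} if $s_i$ reaches $\tau$. From then on $s_i$ does not change.

\begin{algorithm}[t]
\caption{\bf\texttt{Trace}}
{\bf Input:} An encoding, and access to a streaming algorithm $\AAA$.
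\begin{enumerate}[leftmargin=15pt,itemsep=1pt,topsep=3pt]
\item Draw $K_1,\dots,K_{2U}\in\YYY$ uniformly and independently. Feed $\texttt{Setup}(K_1,\dots,K_{2U})$ to $\AAA$.
\item Draw a uniform permutation $\pi$ of $[2U]$. For $i\in[U]$ set $k_i=K_{\pi(i)}$ and $s_i=0$.
\item\label{step:loop} For $t=1,\dots,T$:
\begin{enumerate}[itemsep=1pt]
\item Let $A=\{i\in[U]:s_i<\tau\}$. Draw $\theta\in[0,1]$ uniformly, and draw independent bits $c_0,c_1,\dots,c_U$ with mean $\theta$. Let $C=\{i\in A:c_i=1\}$.
\item Feed $\texttt{Block}(t,\pi,C,(k_i)_{i\in C})$ to $\AAA$, and obtain an answer $z$. Let $y$ be the point of $[0,1]$ nearest to $z/M$.
\item Draw a bit $\hat y$ with mean $y$. For every $i\in A$ set $s_i\leftarrow s_i+\hat y\,(c_i-c_0)$.
\item If $\big|y-|C|/U\big|>1/24$, then stop and declare WIN.
\end{enumerate}
\end{enumerate}
\end{algorithm}

For now, let $\AAA$ be deterministic. Let $\sigma$ denote its state after Step~1, and for $i\in[U]$ define
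$$V_i=\big(\pi,\sigma,(k_j)_{j\in[U]\setminus\{i\}}\big).$$
The execution of Step~\ref{step:loop} depends only on $(V_i,k_i)$ and on fresh coins. For a fixed value $V$ of $V_i$, we define two experiments that run Step~\ref{step:loop} starting from $V$.
\begin{itemize}[itemsep=1pt]
\item In the {\em fresh} experiment, $k_i$ is a new uniform key.
\item In the {\em muted} experiment, \texttt{Block} is called with $C\setminus\{i\}$ in place of $C$. Everything else is unchanged, and $k_i$ is never used.
\end{itemize}

\begin{definition}
The encoding {\em hides from $\AAA$} if, for every $i$ and $V$, the probability that $i$ is accused in the fresh experiment exceeds that in the muted experiment by at most $2^{-21}$.
\end{definition}

The first lemma explains why the attack uses only a random half of the keys.

\begin{lemma}\label{lem:leak}
If $\AAA$ uses at most $U$ bits, then $I(k_i;V_i)\le1$ for every $i\in[U]$.
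\end{lemma}

\begin{proof}
For $j\in[2U]$ let
$$e_j=\log|\YYY|-H\big(K_{\pi(j)}\mid\pi,\sigma,K_{\pi(1)},\dots,K_{\pi(j-1)}\big)\ge0.$$
By the chain rule, $\sum_je_j=I(K_1,\dots,K_{2U};\sigma)\le U$. The permutation $\pi$ is uniform and independent of the keys and of $\sigma$. Hence the entropy of $K_{\pi(j)}$, given $\pi$, $\sigma$, and some other keys $K_{\pi(j')}$, depends only on how many other keys are given. This implies that $I(k_i;V_i)=e_U$. As conditioning reduces entropy, it also implies that $e_j$ is nondecreasing in $j$. Therefore $(U+1)e_U\le U$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\AAA$ uses at most $U$ bits and the encoding hides from $\AAA$, then every user is accused with probability at most $1/10$.
\end{lemma}

\begin{proof}
Consider a round of the muted experiment for user $i$, and condition on the past and on $\theta$. The bit $\hat y$ is independent of $(c_i,c_0)$, and $c_i-c_0$ has mean zero. So $s_i$ is a martingale with increments in $[-1,1]$. By Azuma's inequality, $i$ is accused with probability at most $e^{-\tau^2/(2T)}=e^{-18}<2^{-21}$. In the fresh experiment, this probability is therefore at most $2^{-20}$, for every $V$.

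The real attack applies Step~\ref{step:loop} to the joint distribution of $(V_i,k_i)$. The fresh experiment, averaged over $V_i$, applies it to the product of the marginals. The relative entropy between these two distributions is $I(k_i;V_i)\le1$. By data processing and Fact~\ref{fact:kl}(a), we get $20\cdot\Pr[i\text{ is accused}]\le2$.
\end{proof}

\begin{lemma}\label{lem:complete}
If every user is accused with probability at most $1/10$, then {\rm\texttt{Trace}} wins with probability greater than $2/5$.
\end{lemma}

\begin{proof}
Condition on everything before an executed round, and write $\ell=|A|$ and $w=|C|$. Then $w$ is uniform on $\{0,\dots,\ell\}$, and $\E[\theta\mid C]=(w+1)/(\ell+2)$. Given $C$, the pair $(y,\hat y)$ is independent of $(\theta,c_0)$. Hence the expected increase of $\sum_is_i$ in this round is
$$\E\big[\hat y\,(w-\ell c_0)\big]=\E\left[y\left(w-\ell\,\frac{w+1}{\ell+2}\right)\right]=\E[y\,\psi],\qquad\text{where }\psi=\frac{2w-\ell}{\ell+2}.$$
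We have $|\psi|\le1$ and $\E[w\psi]=2\,{\rm Var}(w)/(\ell+2)=\ell/6$. Also, $|y-w/U|\le1/24$ unless the round is won, and $|y-w/U|\le1$ always. So the expected increase is at least
$$\frac{\ell}{6U}-\frac1{24}-\Pr[\text{this round is won}].$$

Suppose that \texttt{Trace} wins with probability at most $2/5$. Then every round is executed with probability at least $3/5$. The expected fraction of accused users is at most $1/10$, so $\E[\1\{\text{round $t$ is executed}\}\cdot\ell/U]\ge1/2$ for every $t$. At most one round is won. Summing over the rounds, the final scores satisfy
$$\E\Big[\sum_is_i\Big]\ge T\left(\frac1{12}-\frac1{24}\right)-1>1600\,U^2.$$
This contradicts $\sum_is_i\le U\tau=1200\,U^2$.
\end{proof}

Call a run of \texttt{Trace} {\em clean} if its stream is legal and, in every round, all correct answers are within $M/24$ of $M|C|/U$. The encoding is {\em faithful} if, against every algorithm, the run is clean with probability at least $19/20$.

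\begin{theorem}\label{thm:attack}
Let $\AAA$ be a randomized algorithm that uses at most $U$ bits. Suppose that there is a faithful encoding that hides from $\AAA$ for every value of its random string. Then $\AAA$ is not $(T,U)$-robust.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, \texttt{Trace} wins with probability greater than $2/5$ for every value of the random string. So with probability greater than $2/5-1/20>1/3$, the run is both clean and winning. Such a run contains an incorrect answer.

It remains to implement \texttt{Trace} as a $(T,U)$-adversary. The blocks depend on the answers only through the set $A$. The adversary draws all remaining blocks in advance, as if $A$ will not change, and cuts the stream just before its first illegal update, if there is one. Whenever $A$ changes, it interrupts and does this again. This happens at most $U$ times. Under the obvious coupling, the interaction coincides with every clean run of \texttt{Trace} until that run stops.
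\end{proof}

\section{Hiding a Point from a Small Memory}\label{sec:hiding}

Let $p\ge3$ be a prime. A {\em hyperplane} is a pair $x=(r,b)$ in $\XXX=\F_p^d\times\F_p$, where for convenience we allow $r=0$. It {\em passes through} $a\in\F_p^d$ if $\langle r,a\rangle=b$. Fix a set of points $\KKK\subseteq\F_p^d$ with $|\KKK|=p^D$, for a real number $D\ge8$.

\begin{definition}
A {\em batch program} with $T$ steps, batch size $M$, and width $W$ has disjoint layers of states $\VVV_0=\{v_0\},\VVV_1,\dots,\VVV_T$, each of size at most $W$. In step $t$ it reads a batch $\vec x_t=(x_{t,1},\dots,x_{t,M})\in\XXX^M$. It then draws $v_t\in\VVV_t$ from a distribution that is an arbitrary function of $(v_{t-1},\vec x_t)$.

In the {\em null} experiment, all hyperplanes are uniform and independent. In the {\em planted} experiment, a point $a\in\KKK$ is drawn uniformly, once. Then, independently in every batch, the hyperplane at one uniformly random position is replaced by a uniform hyperplane through $a$.
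\end{definition}

The goal of this section is to prove the following theorem.

\begin{theorem}\label{thm:hiding}
Suppose that $T\le p$ and
\begin{equation}\label{eq:width}
\log(pW)\le\frac{MD\log p}{32\,p^{8/D}}.
\end{equation}
Then the distributions of $v_T$ in the null and in the planted experiments are within total variation distance $12T/p$.
\end{theorem}

We track the likelihood ratio of the current state, as a function of $a$, and bound its $q$-norm for some $q$ slightly above 1. A state can hold substantial information about only a few of the past hyperplanes, and each of them is the planted one with probability only $1/M$. Taking $q$ close to 1 limits the contribution of these hyperplanes to the norm. The other hyperplanes contribute almost nothing, by a spectral bound.

\subsection{A Truncated Likelihood Ratio}

We write $\E_a$ and $\E_x$ for uniform averages over $\KKK$ and $\XXX$. Norms and inner products of functions are taken with respect to these averages. All other probabilities and expectations in this section refer to the null experiment. Define
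$$L_x(a)=p\cdot\1\{x\text{ passes through }a\},\qquad f_x(a)=L_x(a)-1.$$
Given $a$, the density of a planted batch with respect to a null batch is $\frac1M\sum_jL_{x_{t,j}}(a)$. Set
$$\gamma=8/D,\qquad q=1+\gamma\le2,\qquad B=p^{D/8},\qquad\lambda=p^{(1-D)/2}.$$
Note that $B\ge3$, that $B^\gamma=p$, and that $\lambda B^2=p^{1/2-D/4}\le1/p$.

\begin{lemma}\label{lem:spectral}
For all $\phi:\KKK\to\R$ and $h:\XXX\to\R$,
$$\E_x\big[\langle\phi,f_x\rangle^2\big]\le\lambda^2\|\phi\|_2^2\qquad\text{and}\qquad\big\|\E_x[h(x)f_x]\big\|_2\le\lambda\|h\|_2.$$
\end{lemma}

\begin{proof}
For $a\ne a'$, the vectors $(a,-1)$ and $(a',-1)$ are linearly independent. So a uniform hyperplane passes through $a$ and through $a'$ independently, each with probability $1/p$. Thus $\E_x[f_x(a)f_x(a')]$ equals $p-1$ if $a=a'$, and $0$ otherwise. It follows that $\E_x[\langle\phi,f_x\rangle^2]=\frac{p-1}{|\KKK|}\|\phi\|_2^2$, which gives the first inequality. The second is the same bound for the adjoint operator.
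\end{proof}

Let $P(v)$ be the probability of reaching the state $v$ in the null experiment. Let $P_a(v)$ be the same probability in the planted experiment, given $a$. States with $P(v)=0$ are never reached in either experiment, and we remove them. Call $v$ {\em common} if $P(v)\ge1/(pW)$. In every layer, the states that are not common have total null probability at most $1/p$.

We define functions $\Lambda_v:\KKK\to[0,\infty)$ layer by layer, starting with $\Lambda_{v_0}=1$. Given $\Lambda_v$, let
$$\bL_v=\Lambda_v\cdot\1\{\Lambda_v\le B\}\cdot\1\{v\text{ is common}\},\qquad\chi_v(x)=\1\big\{\langle\bL_v^{\,q},f_x\rangle\le1\big\}.$$
For $u\in\VVV_t$ with $t\ge1$, let
\begin{equation}\label{eq:rec}
\Lambda_u=\E\Big[\bL_{v_{t-1}}\cdot\frac1M\sum_{j=1}^M\chi_{v_{t-1}}(x_{t,j})\,L_{x_{t,j}}\ \Big|\ v_t=u\Big].
\end{equation}
If we replace $\bL$ by $\Lambda$ and $\chi$ by 1, then~\eqref{eq:rec} becomes the recurrence satisfied by $P_a(u)/P(u)$. All terms are nonnegative, so by induction
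\begin{equation}\label{eq:dom}
P(u)\,\Lambda_u(a)\le P_a(u)\qquad\text{for all $u$ and $a$}.
\end{equation}

\begin{lemma}\label{lem:norm}
Under the assumptions of Theorem~\ref{thm:hiding}, every common state $u$ satisfies $\|\Lambda_u\|_q\le3$.
\end{lemma}

\begin{proof}
The proof is by induction on the layer, and the claim is clear for $v_0$. Fix a common $u\in\VVV_t$. By induction, $\|\bL_v\|_q\le3$ for every state $v$ in an earlier layer. For $s\le t$ define the random function
$$Y_{s,j}=\bL_{v_{s-1}}\cdot\chi_{v_{s-1}}(x_{s,j})\cdot f_{x_{s,j}}.$$
Substituting $L=1+f$ in~\eqref{eq:rec} gives, pointwise in $a$,
$$\Lambda_{v_s}\le\E\Big[\Lambda_{v_{s-1}}+\frac1M\sum_jY_{s,j}\ \Big|\ v_s\Big].$$
Given $v_s$, the pair $(v_{s-1},\vec x_s)$ is independent of $v_t$. We may therefore take expectations conditioned on $v_t=u$ and sum over $s$, to obtain
\begin{equation}\label{eq:unroll}
0\le\Lambda_u\le1+\frac1M\sum_{s=1}^t\sum_{j=1}^M\E[Y_{s,j}\mid v_t=u].
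\end{equation}

Fix $s$, $j$, and a state $v\in\VVV_{s-1}$ that has positive probability given $v_t=u$. Let $h$ be the density of $x_{s,j}$ conditioned on $v_{s-1}=v$ and $v_t=u$, with respect to the uniform distribution. Let $\kappa_{s,j}(v)$ be the relative entropy of this conditional distribution from uniform. Split $h$ into
$$h_0=h\cdot\1\{h\le B^2\}\qquad\text{and}\qquad h_1=h\cdot\1\{h>B^2\}.$$
Since $f_x\le L_x$, we have, pointwise in $a$,
\begin{equation}\label{eq:split}
\E[Y_{s,j}\mid v_{s-1}=v,\,v_t=u]\le\bL_v\cdot\big|\E_x[h_0(x)\chi_v(x)f_x]\big|+\E_x\big[h_1(x)\chi_v(x)\,\bL_vL_x\big].
\end{equation}

For the first term, note that $\bL_v\le B$ and $\|h_0\|_2^2\le B^2\,\E_x[h]=B^2$. By Lemma~\ref{lem:spectral} and $q\le2$, the $q$-norm of this term is at most $\lambda B^2\le1/p$.

For the second term, consider any $x$ with $\chi_v(x)=1$. Since $L_x^q=p^\gamma L_x$,
$$\|\bL_vL_x\|_q^q=p^\gamma\Big(\|\bL_v\|_q^q+\langle\bL_v^{\,q},f_x\rangle\Big)\le p^\gamma(3^q+1)\le(4p^\gamma)^q.$$
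By Minkowski's inequality and Fact~\ref{fact:kl}(c), the $q$-norm of the second term is at most
$$4p^\gamma\,\E_x[h_1]\le4p^\gamma\,\kappa_{s,j}(v)/\log B.$$
Combining these bounds with~\eqref{eq:unroll} and~\eqref{eq:split}, and using Minkowski's inequality again, we get
\begin{equation}\label{eq:almost}
\|\Lambda_u\|_q\le1+\frac Tp+\frac{4p^\gamma}{M\log B}\sum_{s=1}^t\sum_{j=1}^M\E\big[\kappa_{s,j}(v_{s-1})\mid v_t=u\big].
\end{equation}

We now bound the double sum. Consider the trajectory $(\vec x_1,v_1,\dots,\vec x_t,v_t)$. Its distribution given $v_t=u$ has relative entropy $\log(1/P(u))\le\log(pW)$ from its unconditioned distribution. Expand this quantity by the chain rule, and drop the nonnegative terms that correspond to the states. Without the conditioning, $\vec x_s$ is uniform on $\XXX^M$ given the past. With the conditioning, its distribution given the past depends only on $v_{s-1}$. By Fact~\ref{fact:kl}(b), the term that corresponds to $\vec x_s$ is at least $\sum_j\E[\kappa_{s,j}(v_{s-1})\mid v_t=u]$. Hence the double sum is at most $\log(pW)$.

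Finally, $\log B=(D/8)\log p$, so by~\eqref{eq:width} the last term of~\eqref{eq:almost} is at most 1. As $T\le p$, we conclude that $\|\Lambda_u\|_q\le3$.
\end{proof}

\subsection{The Truncation Loses Little Mass}

\begin{proof}[Proof of Theorem~\ref{thm:hiding}]
Write $(\cdot)_+$ for the positive part, and let $\delta_t=\E\big[(1-\E_a\Lambda_{v_t})_+\big]$. By~\eqref{eq:dom}, the total variation distance is
$$\sum_{u\in\VVV_T}\big(P(u)-\E_aP_a(u)\big)_+\le\delta_T.$$
Since $\delta_0=0$, it suffices to show that $\delta_t\le\delta_{t-1}+12/p$.

Let $v=v_{t-1}$, and let $x$ be an independent uniform hyperplane. By~\eqref{eq:rec} and Jensen's inequality,
\begin{equation}\label{eq:loss}
\delta_t\le\E\Big[\big(1-\chi_v(x)\,\langle\bL_v,L_x\rangle\big)_+\Big].
\end{equation}
The integrand is always at most 1. The state $v$ is not common with probability at most $1/p$. For every $v$, Markov's inequality and Lemma~\ref{lem:spectral} give
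$$\Pr_x[\chi_v(x)=0]\le\E_x\big|\langle\bL_v^{\,q},f_x\rangle\big|\le\lambda B^q\le1/p.$$
In the remaining case, $v$ is common and $\chi_v(x)=1$. Then
$$\langle\bL_v,L_x\rangle=\E_a\Lambda_v-\E_a\big[\Lambda_v\1\{\Lambda_v>B\}\big]+\langle\bL_v,f_x\rangle.$$
By Lemma~\ref{lem:norm}, the middle expectation is at most $\|\Lambda_v\|_q^q/B^\gamma\le9/p$. So in this case the integrand in~\eqref{eq:loss} is at most
$$(1-\E_a\Lambda_v)_++9/p+|\langle\bL_v,f_x\rangle|.$$
By Lemma~\ref{lem:spectral}, $\E_x|\langle\bL_v,f_x\rangle|\le\lambda B\le1/p$. Adding the contributions gives $\delta_t\le\delta_{t-1}+(1+1+9+1)/p$.
\end{proof}

\section{Join Size Estimation}

We first give the oblivious algorithm, which works for every relation, and then prove the lower bounds.

\subsection{An Oblivious Algorithm}\label{sec:oblivious}

\begin{theorem}\label{thm:oblivious}
For every relation and all $\alpha,\beta\in(0,1)$, there is an algorithm that stores $O(\Delta^3\alpha^{-2}\log(2m/\beta))$ objects and has the following guarantee. On every fixed $(n,\Delta)$-legal stream of length $m$, with probability at least $1-\beta$, its error is at most $\alpha n$ at all times.
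\end{theorem}

\begin{proof}
Let $k=\lceil3\Delta^2\alpha^{-2}\ln(4m/\beta)\rceil$. If $k\ge n$, store everything. Otherwise, sample every insertion independently with probability $k/n$, and keep a sampled object until it is deleted. With each sampled object, keep the list of its present partners that were inserted after it. Answer $n/k$ times the total length of the lists. Abort if more than $2k$ sampled objects are present.

Fix a time. For a present object $o$, let $d^+(o)\le\Delta$ be the number of its present partners that were inserted after it. Then $J=\sum_od^+(o)$. The total length of the lists is a sum of independent variables in $[0,\Delta]$, with mean $kJ/n$ and variance at most $k\Delta^2$. By Bernstein's inequality, it deviates from its mean by more than $\alpha k$ with probability at most $2e^{-\alpha^2k/(3\Delta^2)}\le\beta/(2m)$. By the Chernoff bound, more than $2k$ present objects are sampled with probability at most $e^{-k/3}\le\beta/(4m)$. A union bound over the times completes the proof.
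\end{proof}

\subsection{A Negative Result for Incidences}

In the {\em incidence join} over $\KKK\subseteq\F_p^d$, the objects are points of $\KKK$ and hyperplanes of $\XXX$. A hyperplane is a partner of the points it passes through.

\begin{theorem}\label{thm:incidence}
The following holds for all large enough $n$. Let $p\in[n^5,2n^5]$ be a prime, let $\KKK\subseteq\F_p^d$ have size $p^D$ with $D\ge8$, and let $U$ be an integer with
$$1\le U\le n^{1-40/D}/128.$$
Consider the incidence join over $\KKK$, on $(n,1)$-legal streams of length at most $3n^3$, with error $n/200$. Every $(40000\,U^2,U)$-robust algorithm for this problem uses more than $U$ bits.
\end{theorem}

For $\KKK=\F_p^d$ with constant $d>40$, the lower bound is $\Omega(n^{1-40/d})$, whereas Theorem~\ref{thm:oblivious} uses $O(\log^2n)$ bits.

To prove the theorem, let $g=\lfloor n/(4U)\rfloor$ and $M=gU$, so that $n/8\le M\le n/4$. Note that $T=40000\,U^2\le2.5\,n^2$. We use the following encoding, with scale $M$.
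\begin{itemize}[itemsep=1pt]
\item A key is a tuple of $g$ points, so $\YYY=\KKK^g$. \texttt{Setup} inserts the $2M$ points of the $2U$ keys.
\item \texttt{Block} draws a uniform hyperplane through each of the $g|C|$ points of the keys $(k_i)_{i\in C}$. It adds uniform hyperplanes until there are $2M$ in total. All draws are independent. It inserts these hyperplanes in a uniformly random order, queries, and deletes them in the same order.
\end{itemize}
The stream has length at most $n(T+1)\le3n^3$.

\begin{lemma}\label{lem:faithful}
The encoding is faithful.
\end{lemma}

\begin{proof}
Two of the $2M$ points coincide with probability at most $n^2/p$. Suppose that they are distinct, and condition on everything before the hyperplanes of some round are drawn. Each hyperplane passes through any given point, other than the point it was drawn through, with probability $1/p$. Two given hyperplanes coincide with probability at most $1/p$. So the probability that any of these coincidences ever occurs is at most $(T+1)n^2/p\le3/n$.

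If none occurs, then the stream is $(n,1)$-legal, and at each query $J=g|C|=M|C|/U$. The allowed error is $n/200\le M/25$, so the run is clean.
\end{proof}

\begin{lemma}\label{lem:hides}
The encoding hides from every deterministic algorithm $\AAA$ that uses at most $U$ bits.
\end{lemma}

\begin{proof}
Fix $i$ and $V$. For $0\le j\le g$, define {\em hybrid $j$} as the fresh experiment with one change. When $i\in C$, only the first $j$ points of $k_i$ receive hyperplanes through them, and the other $g-j$ hyperplanes are uniform. Hybrid $g$ is the fresh experiment, and hybrid $0$ is the muted experiment.

To compare hybrids $j-1$ and $j$, fix the first $j-1$ points of $k_i$. The $j$th point is a uniform $a\in\KKK$. We build a batch program with batch size $M$ that simulates both $\AAA$ and the adversary, without knowing $a$. Its state consists of the state of $\AAA$, the scores $s_1,\dots,s_U$, and a bit recording whether \texttt{Trace} has stopped. In step $t$ it executes round $t$, unless \texttt{Trace} has stopped. If $i\notin C$, it ignores its batch. If $i\in C$, it forms the $2M$ hyperplanes of the round from three sources:
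\begin{enumerate}[itemsep=1pt]
\item the $M$ hyperplanes of the batch;
\item new hyperplanes through the points of the other users in $C$ and through the first $j-1$ points of $k_i$, which number at most $M-1$;
\item new uniform hyperplanes, to complete the count.
\end{enumerate}
It feeds them to $\AAA$ in a uniformly random order. In the null experiment this program runs hybrid $j-1$, and in the planted experiment it runs hybrid $j$. Its final state determines whether $i$ is accused.

The scores are integers in $[-T,T]$, so for large $n$ the width is $W\le2^{U+1}(2T+1)^U\le p^U$. Using $M\ge n/8$, $D\ge8$, and $p^{8/D}\le2n^{40/D}$, we get
$$\frac{MD\log p}{32\,p^{8/D}}\ge\frac{n^{1-40/D}\log p}{64}\ge2U\log p\ge\log(pW).$$
Also $T\le p$, so Theorem~\ref{thm:hiding} applies. Hence the probability that $i$ is accused changes by at most $12T/p$ between consecutive hybrids. The total change is at most $12gT/p\le30/n^2\le2^{-21}$.
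\end{proof}

Combining Lemmas~\ref{lem:faithful} and~\ref{lem:hides} with Theorem~\ref{thm:attack} proves Theorem~\ref{thm:incidence}.

\subsection{A Negative Result for Similarity Joins}

\begin{theorem}\label{thm:euclid}
There is a constant $c>0$ such that, for every large enough $N$, there are a dimension $O(\log^4N)$ and a radius $\rho$ with the following property. Consider the similarity join on integer points with coordinates of magnitude $\poly(N)$, on $(N,1)$-legal streams of length at most $N^3$, with error $N/(1300\log^2N)$.
\begin{enumerate}[itemsep=1pt]
\item This problem has an oblivious algorithm that uses $\polylog(N)$ bits.
\item For every integer $1\le U\le cN/\log^2N$, every $(40000\,U^2,U)$-robust algorithm for it uses more than $U$ bits.
\end{enumerate}
\end{theorem}

\begin{proof}
The first item follows from Theorem~\ref{thm:oblivious}. For the second, let $n=\lfloor N/(6\log^2N)\rfloor$, and choose a prime $p\in[n^5,2n^5]$. Let $d=\lceil\log n\cdot\log p\rceil\le6\log^2N$ and $\KKK=\{0,1\}^d$. Then $D=d/\log p\ge\log n$, so Theorem~\ref{thm:incidence} applies to every $U\le2^{-47}n$. We reduce the incidence join over $\KKK$ to the similarity join.

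Identify $\F_p$ with $\{0,\dots,p-1\}$. For a point $a\in\KKK$ and a hyperplane $x=(r,b)$, define integer vectors
$$\hat a=(a,1),\qquad\hat x_j=(r,\,-b-jp)\quad\text{for }j=0,\dots,d-1.$$
Since $a$ is binary, the integer $\langle a,r\rangle$ lies in $[0,dp)$. Hence $\langle\hat a,\hat x_j\rangle=0$ for exactly one $j$ if $x$ passes through $a$, and for no $j$ otherwise.

Let $Q=4d^4p^4$, which bounds the fourth power of the Euclidean length of all these vectors. For each such vector $\xi$, use Lagrange's four-square theorem to fix ${\rm pad}(\xi)\in\Z^4$ of squared length $Q-\|\xi\|^4$. Define points of dimension $(d+1)^2+8$ by
$${\rm red}(a)=\big(\hat a\otimes\hat a,\ {\rm pad}(\hat a),\ 0^4\big),\qquad{\rm blue}(x,j)=\big(-\hat x_j\otimes\hat x_j,\ 0^4,\ {\rm pad}(\hat x_j)\big).$$
Their coordinates have magnitude at most $\sqrt Q=\poly(N)$. Both maps are injective, because $\xi\otimes\xi$ determines $\xi$ up to sign, and the signs of our vectors are prescribed. Moreover,
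$$\|{\rm red}(a)-{\rm blue}(x,j)\|^2=2Q+2\langle\hat a,\hat x_j\rangle^2.$$
So for $\rho=\sqrt{2Q}$, these two points are partners exactly when $\langle\hat a,\hat x_j\rangle=0$.

Replace every update of a point $a$ by the same update of ${\rm red}(a)$. Replace every update of a hyperplane $x$ by the same update of its $d$ blue points. This turns an $(n,1)$-legal stream into a $(dn,1)$-legal stream with the same join size at every query. For large $N$ we have $dn\le N$, $3dn^3\le N^3$, and $N/(1300\log^2N)\le n/200$. The numbers of queries and interruptions are unchanged. No additional memory is kept between updates; in particular, the attack updates points and hyperplanes at fixed times, so the simulated clock is a function of the true one. The second item now follows from Theorem~\ref{thm:incidence}.
\end{proof}

\begin{remark}
Since $J\le N$, estimating $J$ with error $\alpha N$ is the same, up to constant factors in $\alpha$, as a $(1\pm\alpha)$-approximation of $N+J$. The constructions behind Theorem~\ref{thm:known} invoke the oblivious guarantee only on streams that the adversary specifies, so they apply to this function on legal streams. Together with the option of storing everything, they show that the $(T,R)$-robust space complexity of the problem in Theorem~\ref{thm:euclid} is $\min\{N,\sqrt T,R\}$ up to $\polylog(N)$ factors, for all $T,R\ge1$.
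\end{remark}

\subsection{A Negative Result for Insertion-Only Streams}

In the {\em epoch} variant of the incidence join, an item is either a point of $\F_p^d$ or a hyperplane tagged with an epoch in $[m]$. Items are only inserted, and every stream is legal. The {\em live} objects are all of the points, together with the hyperplanes of the largest epoch that has appeared. Call the current multiset {\em admissible} if its live objects are distinct, there are at most $n$ of them, and each has at most one live partner. If the multiset is admissible, an answer is correct when it is within $n/200$ of the number of live incidences. Otherwise, every answer is correct. None of this depends on the order of the items, and epochs may arrive out of order.

\begin{theorem}\label{thm:insertion}
Fix $d>40$, let $p\in[n^5,2n^5]$ be a prime, and let $m=3n^3$. The epoch variant has an oblivious algorithm that uses $O(\log^2n)$ bits. Every adversarially robust algorithm for it uses $\Omega(n^{1-40/d})$ bits.
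\end{theorem}

\begin{proof}
For the lower bound, tag the hyperplanes of the $t$th block with epoch $t$, and omit the deletions. The proofs of Lemmas~\ref{lem:faithful} and~\ref{lem:hides} apply with $\KKK=\F_p^d$, and so does Theorem~\ref{thm:attack}.

For the upper bound, remember the largest epoch so far, and ignore hyperplanes of smaller epochs. Sample every other item with probability $k/n$, for $k=\Theta(\log n)$. Keep up to $2k$ sampled points and up to $2k$ sampled hyperplanes, and discard any excess. For each kept object, one bit records whether a live partner has arrived after it. When a larger epoch appears, erase the kept hyperplanes and reset all bits before processing the new item. Answer $n/k$ times the number of set bits.

Fix a time at which the multiset is admissible. Unless more than $2k$ of its live objects were sampled, none of them was discarded. In that case the answer equals the estimator from the proof of Theorem~\ref{thm:oblivious}, applied to the live objects. The same concentration bounds, and a union bound over the times, complete the proof.
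\end{proof}

\section{Linear Sketches}\label{sec:linear}

In this section, an algorithm is {\em efficient} if its time per update and the length of its random string are $\poly(n)$. Let $\kappa=\kappa(n)$ satisfy $5\log n\le\kappa\le n$, and let $F:\{0,1\}^\kappa\times\{0,1\}^\kappa\to\{0,1\}^\kappa$ be computable in time $\poly(\kappa)$. We make the following assumption.

\begin{quote}
For uniform and independent $k,r_1,r_2,\dots$, every family of circuits of size $\poly(n)$ has advantage $o(1)$ in distinguishing $\poly(n)$ pairs $(r_t,F(k,r_t))$ from uniform pairs.
\end{quote}

If one-way functions secure against polynomial-size circuits exist, then such an $F$ exists with $\kappa=\lceil n^\delta\rceil$, for every constant $\delta\in(0,1)$~\cite{GGM86,HILL99}. If they are secure against circuits of subexponential size, then the same constructions allow $\kappa=\polylog(n)$.

The stream updates a matrix in $\Z^{n\times3\kappa}$, initially zero, by adding $-1$, $0$, or $1$ to one entry at a time. Every stream is legal. Let $G$ be the number of rows that are equal, modulo 2, to $(k,r,F(k,r))$ for some $k$ and $r$.

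\begin{theorem}\label{thm:linear}
Consider the problem of estimating $G$ with error $n/48$, on streams of length $m=O(\kappa n^3)$.
\begin{enumerate}[itemsep=1pt]
\item In the oblivious setting, it is solved by a linear sketch with $O(\kappa\log^2n)$ bits and $\poly(\kappa)$ time per update.
\item Under the assumption above, every efficient adversarially robust algorithm for it uses more than $n/2$ bits, for all large enough even $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first item, choose $O(\log m)$ rows uniformly at random and maintain their entries. Answer $n$ times the fraction of these rows that have the required form. Correctness follows from Hoeffding's inequality and a union bound over the times.

For the second item, let $U=M=n/2$ and $\YYY=\{0,1\}^\kappa$. \texttt{Setup} writes $K_j$ into the first third of row $j$, for every $j\in[n]$. \texttt{Block} draws a uniform $r_j$ for every row $j$. It sets $b_j=F(k_i,r_j)$ if $j=\pi(i)$ for some $i\in C$, and draws $b_j$ uniformly otherwise. It adds $(r_j,b_j)$ to the rest of row $j$ for all $j$, queries, and subtracts these values again.

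Except with probability $nT2^{-\kappa}=O(n^{-2})$, no uniformly drawn $b_j$ ever equals $F(K_j,r_j)$. In that case $G=|C|$ at every query. The allowed error is $n/48=M/24$, so the encoding is faithful.

Now fix an efficient algorithm, its random string, a user $i$, and a value $V$. Consider a distinguisher that receives $T$ pairs and runs Step~\ref{step:loop} of \texttt{Trace} from $V$. In round $t$, if $i\in C$, it uses the $t$th pair as $(r_{\pi(i)},b_{\pi(i)})$. It accepts if $i$ is accused. On pairs $(r_t,F(k,r_t))$ it runs the fresh experiment, and on uniform pairs it runs the muted experiment. Fix its remaining coins, including the thresholds used to draw the bits $\hat y$, so as to preserve its advantage. The result is a circuit whose size is bounded by a polynomial in $n$ that does not depend on any of the fixed values. By the assumption, its advantage is at most $2^{-21}$ for large $n$. So the encoding hides from the algorithm, and Theorem~\ref{thm:attack} applies.
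\end{proof}

\end{document}
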